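# Hedonic Games Beyond Trees: An Excluded-Minor Theorem for Near-Feasible Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a hedonic graph game, only connected sets of players may form coalitions. A core stable partition is guaranteed to exist exactly when the graph is a forest. We determine on which graphs this guarantee survives if each player may join a bounded number of coalitions, as in near-feasible stable matching. A class of graphs has this property if and only if it excludes a ladder and a binary tree of triangles as minors. On every such class, an individually stable outcome with bounded overlap can be found in polynomial time. In contrast with transferable utility games, bounded treewidth does not suffice. On a ladder with $n$ players, some player may have to join $\Omega(\log n/\log\log n)$ coalitions, whereas $O(\log n)$ suffice on every graph.

## 1. Introduction

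Agents who form groups can usually cooperate only along existing lines of communication. Following Myerson [17], we can describe these lines by a graph and require coalitions to be connected. For hedonic games [3, 6], the shape of this graph decides whether stability is attainable. On a forest, every game has a core stable partition [11, 15], and Igarashi and Elkind [14] showed that an individually stable partition exists and can be found in polynomial time. They closed by asking whether their algorithms extend to "almost" acyclic graphs, and which constraints other than acyclicity lead to existence and tractability.

For partitions, a single cycle already destroys both existence guarantees [14]. To distinguish among graphs with cycles, we must therefore ask *how far* a game can be from having a stable outcome. Matching theory offers an established measure: the amount by which capacities must change before a stable outcome exists [9, 18]. In a hedonic game every player has capacity one, so we let a player join up to $d$ coalitions and keep the usual notion of stability with capacities. We call $d$ the *overlap*.

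**Our contribution.** The *ladder* $\mathrm{Lad}_k$ is the $2\times k$ grid. The *tree of triangles* $\Delta_k$ is the complete binary tree of height $k$ with an edge added between every two siblings. Our main result (Theorem 13) is the following.

> All hedonic games on a class of graphs have core stable outcomes of bounded overlap if and only if, for some $k$, no graph in the class has $\mathrm{Lad}_k$ or $\Delta_k$ as a minor.

The proof has three parts. We introduce a graph parameter, *forest depth*, and extend the known algorithms for forests to graphs of forest depth $r$, with overlap $2r-1$. We then construct games on ladders and on trees of triangles that force arbitrarily large overlap. Finally, we show that these two families are the only obstructions to bounded forest depth.

Both obstructions are outerplanar and have treewidth two. Moreover, ladders are as unstable as complete graphs, up to a factor of $O(\log\log n)$. Table 1 summarizes our bounds.

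| Graphs with $n$ nodes | Worst-case overlap for core stability |
|---|---|
| Forests | $1$ [11, 15] |
| Forest depth $r$ | at most $2r-1$ (Th. 5) |
| No $\mathrm{Lad}_k$ or $\Delta_k$ minor | bounded in terms of $k$ (Th. 13) |
| Trees of triangles | unbounded (Th. 9) |
| Ladders | $\Omega(\log n/\log\log n)$ (Th. 7) |
| All graphs | $O(\log n)$ (Th. 6) |

*Table 1. The upper bounds also hold for outcomes that are both core stable and individually stable.*

**Related work.** The closest structural result concerns transferable utility. Meir et al. [16] proved that the relative subsidy needed to stabilize a game is at most the treewidth plus one, and Bousquet et al. [7] gave converse bounds. Chalkiadakis et al. [8] study overlapping coalitions, also with transferable utility.

Our stability notion is that of stable hypergraph matching with capacities [1, 5]. Nguyen and Vohra [18] obtained near-feasible stable matchings by rounding solutions of Scarf's lemma [20]. Csáji [9] showed that changing capacities by at most $\ell-1$ suffices when coalitions have at most $\ell$ members. Our coalitions have unbounded size, and capacities may not drop to zero. With unit capacities, stable matchings can be found efficiently in subtree hypergraphs [4], but the problem is PPAD-complete in unimodular hypergraphs [10].

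Treewidth has also been studied for graphs that describe preferences rather than feasibility [12, 19], which is a different model. On the graph-theoretic side, we rely on the theorem of Huynh et al. [13] about graphs without long ladders.

## 2. Preliminaries

**Hedonic games.** A *hedonic game on a graph* $G$ has the node set $N$ of $G$ as its set of players, and we write $n=|N|$. Each player $i$ has a complete and transitive preference relation $\succeq_i$ over the coalitions that contain her. A coalition is *feasible* if it is connected in $G$. A coalition $X$ is *individually rational* if $X\succeq_i\{i\}$ for all $i\in X$. A coalition $Y$ *admits* a player $i\notin Y$ if $Y\cup\{i\}$ is feasible and $Y\cup\{i\}\succeq_j Y$ for all $j\in Y$. Algorithms access preferences through an oracle that compares two coalitions for a given player.

**Graphs and trees.** A graph $H$ is a *minor* of $G$ if $G$ has disjoint connected sets $V_i$, one for each node $i$ of $H$, such that $V_i$ and $V_j$ are adjacent whenever $i$ and $j$ are. These sets form a *model* of $H$. A *block* is a maximal connected subgraph without a cut node.

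In a rooted tree $T$, the root has depth $0$, and $T_y$ is the subtree consisting of $y$ and its descendants. For a set of nodes $M$ and a node $u$, let
$$\mathrm{val}(M,u)=\sum_{z\in M:\ u\in T_z}2^{\mathrm{depth}(z)} .$$
Since $2^t>2^0+\dots+2^{t-1}$, for every $y\notin M$ and $u\in T_y$ we have
$$\mathrm{val}\big(\{y\}\cup(M\cap T_y),\,u\big)>\mathrm{val}(M,u). \tag{1}$$

## 3. Our model

**Definition 1.** A *cover* is a set $\mathcal C$ of feasible, individually rational coalitions whose union is $N$. Let $\mathcal C(i)$ be the set of its coalitions that contain $i$. The *overlap* of $\mathcal C$ is $\max_i|\mathcal C(i)|$.

- A feasible coalition $X\notin\mathcal C$ *blocks* $\mathcal C$ if each $i\in X$ strictly prefers $X$ to some coalition in $\mathcal C(i)$. A cover is *core stable* if no coalition blocks it.
- A cover is *individually stable* (IS) if there are no $Y\in\mathcal C$ and $i\in N$ such that $Y$ admits $i$, $Y\cup\{i\}\notin\mathcal C$, and $i$ strictly prefers $Y\cup\{i\}$ to some coalition in $\mathcal C(i)$.

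For overlap one, these are the usual notions. In general, a core stable cover is a stable matching of the hypergraph of feasible, individually rational coalitions, with capacities $|\mathcal C(i)|$. Conversely, a stable matching for capacities in $\{1,\dots,d\}$ becomes a core stable cover of overlap at most $d$ once the unmatched players are added as singletons.

**Example 1.** Let players $a,b,c$ form a directed triangle. Each prefers a pair with her successor to a pair with her predecessor, and both to being alone. Everyone ranks the grand coalition last. No partition is core stable, but $\{\{a,b\},\{b,c\}\}$ is a core stable cover of overlap two.

**Definition 2.** The *overlap number* $\mathrm{ov}(G)$ is the least $d$ such that every hedonic game on $G$ has a core stable cover of overlap at most $d$.

The tie-breaking argument of [14] carries over to covers.

**Lemma 1.** *Break every player's ties in favor of larger coalitions. A core stable cover of the new game is core stable and IS in the original game.*

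*Proof.* Strict preferences are preserved, so the cover is individually rational and core stable in the original game. If $Y$ and $i$ violated individual stability, then $Y\cup\{i\}$ would block in the new game. ∎

For lower bounds we use *listed games*. We list distinct feasible coalitions, each of which gives a positive utility to each of its members. All other coalitions give utility $0$. Given a cover $\mathcal C$, the *threshold* $\theta(i)$ is the smallest utility that $i$ gets in $\mathcal C(i)$. A listed coalition outside $\mathcal C$ blocks if it gives every member more than her threshold.

**Lemma 2.** *If $H$ is a minor of $G$, then $\mathrm{ov}(H)\le\mathrm{ov}(G)$.*

*Proof.* Fix a model $(V_i)$ and a game on $H$, represented by positive utilities $u_i$. For each feasible, individually rational $X$, list $X^*=\bigcup_{i\in X}V_i$, giving $u_i(X)$ to every player in $V_i$. Let $\mathcal C^*$ be a core stable cover of this game on $G$. Let $\mathcal C$ consist of the coalitions $X$ with $X^*\in\mathcal C^*$, together with a singleton for each player they miss. The overlap of $\mathcal C$ is at most that of $\mathcal C^*$.

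Suppose that $X$ blocks $\mathcal C$. Then $X$ is individually rational and $X^*\notin\mathcal C^*$. Take $i\in X$ and $j\in V_i$. If $i$ was missed, then $\theta(j)=0$. Otherwise $\theta(j)\le u_i(Y)$ for all $Y\in\mathcal C(i)$. In both cases $\theta(j)<u_i(X)$, so $X^*$ blocks $\mathcal C^*$, a contradiction. ∎

**Definition 3.** Split $N$ into possibly empty *layers* $F_1,\dots,F_r$. The *torso* of $F_t$ is the graph on $F_t$ in which two players are adjacent if $G$ has a path between them whose inner nodes, if any, lie in $F_1\cup\dots\cup F_{t-1}$. The split is a *layering* if every torso is a forest. The *forest depth* $\mathrm{fd}(G)$ is the least number of layers in a layering.

Forests have forest depth one, and adding a node increases forest depth by at most one. Graphs of small forest depth can have many disjoint cycles. For instance, replacing each edge of a tree by any number of parallel paths gives forest depth at most two.

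## 4. Individual Stability

We first extend the algorithm of Igarashi and Elkind [14], whose guarantee is the case $r=1$ of the following theorem.

**Theorem 3.** *Given a layering of $G$ with $r$ layers and oracle access to a game on $G$, we can find an IS cover of overlap at most $2r-1$ in time polynomial in $n$.*

*Proof.* Root every component of every torso. Number the players $1,\dots,n$ so that lower layers come first and, within a layer, every player comes after her descendants. We compute a tentative coalition for each player in this order, and then keep only some of these coalitions. The second step uses the following lemma.

**Lemma 4.** *For each player $i$, let $B(i)$ be a connected set whose largest member is $i$. In polynomial time we can select some of these sets so that every player lies in at least one and at most $2r-1$ of them.*

*Proof.* Fix a layer $F_t$. For $i\in F_t$, the set $B(i)$ avoids higher layers. Hence $B(i)\cap F_t$ is a subtree of the torso, and its top node is $i$. Scan $F_t$ in decreasing order, and select $B(i)$ unless $i$ lies in a set already selected for this layer.

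The sets selected for $F_t$ cover $F_t$ and are disjoint on it. Indeed, if $B(i)$ and $B(j)$ share a node of $F_t$ and $i>j$, then $j$ lies on the torso path from $i$ to that node, so $j\in B(i)$.

A player in a lower layer belongs to a component $K$ of $G[F_1\cup\dots\cup F_{t-1}]$. The neighbors of $K$ in $F_t$ are pairwise adjacent in the torso, so there are at most two of them. Every set selected for $F_t$ that meets $K$ contains one of these neighbors. Thus each player lies in one set selected for her own layer, and in at most two for each higher layer. ∎

**Algorithm 1: Finding IS covers**

1. For $i=1,\dots,n$:
   - (a) Let $B(i)$ be a favorite of $i$ among $\{i\}$ and the sets $B(j)\cup\{i\}$ such that $j<i$ and $B(j)$ admits $i$.
   - (b) While some $j<i$ is admitted by $B(i)$ and satisfies $B(i)\cup\{j\}\succ_j B(j)$, add $j$ to $B(i)$.
2. Return the sets $\mathcal C$ selected by Lemma 4.

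Each $B(i)$ is feasible and has largest member $i$. Admitting a player never hurts existing members, so induction gives
$$B(i)\succeq_j B(j)\succeq_j\{j\}\qquad\text{for all } j\in B(i). \tag{2}$$
Hence $\mathcal C$ is a cover, and its overlap is at most $2r-1$.

Suppose that $B(j)\in\mathcal C$ admits $i$, and that $i$ strictly prefers $B(j)\cup\{i\}$ to one of her coalitions. By (2), $B(j)\cup\{i\}\succ_i B(i)$. If $j<i$, this contradicts step (a) for $i$, because step (b) does not hurt $i$. If $j>i$, it contradicts the termination of step (b) for $j$. So $\mathcal C$ is IS.

For each player, step (b) adds at most $n$ members, and each addition takes $O(n^2)$ queries. The algorithm therefore makes $O(n^4)$ queries. ∎

## 5. Core Stability

### 5.1 Upper bounds

Lemma 4 also extends Demange's method of guarantee levels [11].

**Theorem 5.** *We have $\mathrm{ov}(G)\le 2\,\mathrm{fd}(G)-1$. Given a layering with $r$ layers, we can find a core stable and IS cover of overlap at most $2r-1$ in time polynomial in the number of connected subsets of $G$.*

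*Proof.* Break ties as in Lemma 1 and number the players as before. For $i=1,\dots,n$, let $B(i)$ be a favorite of $i$ among the feasible coalitions $X$ that have largest member $i$ and satisfy $X\succeq_j B(j)$ for all $j\in X\setminus\{i\}$. The singleton $\{i\}$ is a candidate, so (2) holds, and Lemma 4 yields a cover.

If $X$ blocked this cover, then (2) would give $X\succ_j B(j)$ for all $j\in X$. This contradicts the choice of $B(i)$ for the largest member $i$ of $X$. The running time is dominated by enumerating and comparing connected subsets. ∎

For arbitrary graphs, a standard randomized rounding of Scarf's lemma gives a logarithmic bound.

**Theorem 6.** *Every graph with $n$ nodes satisfies $\mathrm{ov}(G)\le 6\ln(3n)$.*

*Proof.* Break ties arbitrarily and consider the feasible, individually rational coalitions. Aharoni and Fleiner [1] proved that there are weights $x_X\ge0$ on these coalitions with two properties. First, $\sum_{X\ni i}x_X\le1$ for every $i$. Second, every such $X$ has a member $i$ with $\sum_{Y\succeq_i X}x_Y=1$. This member weakly prefers all her coalitions of positive weight to $X$. Hence every cover made of coalitions of positive weight is core stable. Taking $X=\{i\}$ shows that each player has total weight exactly one.

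Let $c=\ln(3n)$, and select each $X$ independently with probability $\min(1,cx_X)$. A given player is missed with probability at most $e^{-c}$. By the Chernoff bound, she is covered at least $6c$ times with probability at most $2^{-6c}\le e^{-c}$. Since $2ne^{-c}<1$, some selection avoids all these events. ∎

### 5.2 Ladders

**Theorem 7.** *If $d\ge1$ and $k\ge 6(d+1)^{2d+2}$, then $\mathrm{ov}(\mathrm{Lad}_k)>d$. Consequently, $\mathrm{ov}(\mathrm{Lad}_k)=\Omega(\log k/\log\log k)$.*

*Proof.* We lay out a tree along the ladder. The top row prevents a cover from using all children of a tree node. The bottom row turns an unused child into a blocking coalition, unless the cover uses one of its siblings.

Let $T$ be the complete $(d+1)$-ary tree of height $d+1$, with children ordered from left to right. It has $m\le2(d+1)^{d+1}$ nodes. By Lemma 2 we may take $k=m(m+1)$. Cut the ladder into $m$ *segments* of $m+1$ consecutive columns, and assign them to the nodes of $T$ in preorder. In each segment, index the first $m$ columns by the nodes of $T$.

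A *marking* at a non-root node $w$ is a set $M\subseteq T_w$ that contains $w$ and contains at most $d$ children of each node. For each such pair, list the coalition $X(w,M)$ consisting of:

- all top players in the segment of $w$ and in the segments of the subtrees of its earlier siblings;
- the bottom players in the segment of $w$ whose column is the last one or is indexed by a node of $M$;
- all bottom players in the segments of proper descendants of $w$.

This coalition is connected: its top players form a path, and the last column of the segment of $w$ joins this path to the bottom path. It determines $w$ and $M$, so the listed coalitions are distinct. Each top player gets utility $d+2-\mathrm{depth}(w)$. Each bottom player in the segment of $u$ gets $\mathrm{val}(M,u)$.

Suppose that $\mathcal C$ is a core stable cover of overlap at most $d$. Call $w$ *active* if $X(w,M)\in\mathcal C$ for some $M$. The coalitions of siblings all contain the top players in the segment of the first sibling. Hence every node has at most $d$ active children.

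Let $v_0$ be the root, and let $v_{j+1}$ be the last active child of $v_j$ for as long as one exists. If we reach $v_{d+1}$, then the last bottom player in its segment lies in $d+1$ coalitions, which is impossible. So some internal node $v=v_j$ has no active child. We find a child $w$ of $v$ and a marking $M$ at $w$ such that $X(w,M)$ blocks. Note that $X(w,M)\notin\mathcal C$.

*Top players.* For any choice of $w$ and $M$, a top player of $X(w,M)$ lies in the segment of a proper descendant $u$ of $v$. Suppose that she also lies in $X(w',M')\in\mathcal C$. Then either $u=w'$, or $u$ lies in the subtree of an earlier sibling of $w'$.

If $\mathrm{depth}(w')=t\le j$, then $w'$ is an active later sibling of $v_t$, contrary to the choice of $v_t$. If $\mathrm{depth}(w')=j+1$, then $w'$ is an active child of $v$, which is also impossible. So $w'$ is deeper than $w$. Thus every top player gets more than her threshold in $X(w,M)$.

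*Bottom players when $j\ge1$.* Take $X(v,M')\in\mathcal C$ and a child $w\notin M'$ of $v$. Put $M=\{w\}\cup(M'\cap T_w)$. Every bottom player of $X(w,M)$ belongs to $X(v,M')$, and by (1) she strictly prefers $X(w,M)$.

*Bottom players when $j=0$.* Let $w$ be any child of the root. Let $A$ be the set of active nodes in $T_w$ that have no active proper ancestor. For each $a\in A$ choose $X(a,M_a)\in\mathcal C$, and put $M=\{w\}\cup\bigcup_{a\in A}M_a$.

This is a marking. Indeed, for a node in some $T_a$, its children in $M$ lie in $M_a$. For any other node of $T_w$, its children in $M$ are active.

Consider a bottom player $i$ of $X(w,M)$ in the segment of $u$. If she lies in no listed coalition of $\mathcal C$, then $\theta(i)=0$. Otherwise $u\in T_a$ for some $a\in A$. If $u\ne a$, then $i\in X(a,M_a)$. If $u=a$, then each of her listed coalitions in $\mathcal C$ gives her $2^{\mathrm{depth}(a)}$. In either case,
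$$\theta(i)\le\mathrm{val}(M_a,u)<\mathrm{val}(M,u).$$

Thus $X(w,M)$ blocks $\mathcal C$, a contradiction. ∎

### 5.3 Trees of triangles

In a tree of triangles there is no second row through which siblings can be linked. We use instead the following digraphs, whose existence was proved by Anbalagan et al. [2]. We include a short construction for completeness.

**Lemma 8 ([2]).** *For all $d,\ell\ge1$ there is a finite digraph $(\Lambda,\to)$ with no loop and no directed cycle of length at most $d$, in which every set of at most $\ell$ vertices has a common in-neighbor.*

*Proof.* Take a ground set of size $1+\ell+\dots+\ell^d$. The vertices are the tuples $(A_0,\dots,A_d)$ of its subsets with $|A_0|=1$, and with $|A_j|\le\ell^j$ and $A_0\cap A_j=\emptyset$ for $j\ge1$. Put $A\to A'$ if $A'_j\subseteq A_{j+1}$ for all $j<d$.

A directed cycle of length $t$ through $A$, with $1\le t\le d$, would give $A_0\subseteq A_t$, which is impossible. Given at most $\ell$ vertices, let $A_{j+1}$ be the union of their $j$-th sets, and let $A_0$ consist of an element outside all these unions. Then $A$ is a common in-neighbor. ∎

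**Theorem 9.** *For every $d\ge1$ there is a $k$ with $\mathrm{ov}(\Delta_k)>d$.*

*Proof.* Apply Lemma 8 with $\ell=d(d+1)$, and call the elements of $\Lambda$ *labels*. Let $T$ be the rooted tree of height $h=(d+1)^3$ in which every internal node $x$ has two children $x_g^L$ and $x_g^R$ for each label $g$. Join $x_g^L$ to $x_g^R$, and call the resulting triangle $(x,g)$.

A coalition will start on both sides of one triangle and then take one side of each triangle it meets below. Its labels determine the sides. It also carries bounded counters, which will let us steer a path to a place where all coalitions take the same side and one of them gives a low utility.

*The game.* A *branch* at a non-root node $y$ consists of:

- a subtree $B$ of $T$ with top node $y$, and a set $M\subseteq B$ of *marked* nodes with $y\in M$;
- a counter $c(x)\in\{0,\dots,d\}$ for each $x\in B$;
- for each $x\in B$ that is internal in $T$, a set $K(x)$ of at most $d+1$ labels and a label $f(x)\in K(x)$.

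For each such internal $x$ and each label $g$, we require the following.

- **(B1)** $B$ contains exactly one of $x_g^L$ and $x_g^R$. It contains $x_g^L$ if and only if $g\to f(x)$.
- **(B2)** If $g$ has an arc to every label in $K(x)$, then $c(x_g^L)\ge c(x)$. The inequality is strict if $x^R_{f(x)}\in M$.

The branch gives utility $\mathrm{val}(M,u)>0$ to each $u\in B$.

For each triangle $(x,g)$ and each pair of branches at $x_g^L$ and $x_g^R$, attach a new pendant player to $x_g^L$. List the coalition formed by the two branches and this pendant player, who gets utility $1$. We say that it *starts at* $(x,g)$. These coalitions are connected and distinct.

Call the resulting graph $G$. It is a minor of some $\Delta_k$. To see this, contract the nodes of depth at most $j$ in a tree of triangles. This gives a root lying in $2^j$ triangles. Choose $j$ large and repeat the contraction below each new child, for $h+1$ rounds. By Lemma 2, it suffices to show that $\mathrm{ov}(G)>d$.

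Suppose that $\mathcal C$ is a core stable cover of overlap at most $d$. For $x\in T$, let $\mathcal S(x)$ be the set of listed coalitions in $\mathcal C$ that contain $x$. For $X\in\mathcal S(x)$, we write $f_X(x)$, $K_X(x)$ and $c_X(x)$ for the data of its branch through $x$. A listed coalition containing $x_g^L$ or $x_g^R$ either contains $x$ or starts at $(x,g)$.

Call a non-root node $y$ *open* if $\mathcal S(y)=\emptyset$ or $y$ is unmarked in some coalition of $\mathcal S(y)$.

**Lemma 10.** *If $y$ is open, then some branch at $y$ gives each of its players more than her threshold.*

*Proof.* Suppose that $y$ is unmarked in $X\in\mathcal S(y)$. Restrict the branch of $X$ to $T_y$ and mark $y$. Conditions (B1) and (B2) are preserved, and all utilities increase by (1).

Now suppose that $\mathcal S(y)=\emptyset$. For each internal $x\in T_y$, let $f(x)$ be a label $g$ with $\mathcal S(x_g^R)=\emptyset$ if there is one, and any label otherwise. Condition (B1) then determines $B$. Put
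$$M=\{y\}\cup\{u\in B:\mathcal S(u)\ne\emptyset\},\qquad c(x)=|\mathcal S(x)|,\qquad K(x)=\{f(x)\}\cup\{f_X(x):X\in\mathcal S(x)\}.$$

To check (B2), let $g$ have an arc to every label in $K(x)$. Every coalition in $\mathcal S(x)$ contains $x_g^L$ and not $x_g^R$, so $c(x_g^L)\ge c(x)$. If $x^R_{f(x)}\in M$, then the choice of $f(x)$ implies that $\mathcal S(x_g^R)\ne\emptyset$. Hence some coalition of $\mathcal C$ starts at $(x,g)$. It contains $x_g^L$ but not $x$, so the inequality is strict.

Finally, take $u\in B$. If $\mathcal S(u)=\emptyset$, then $\theta(u)=0$. Otherwise take $X\in\mathcal S(u)$. Since $y\notin X$, the branch of $X$ through $u$ lies strictly below $y$. All its marks on the path from $y$ to $u$ therefore belong to $M\setminus\{y\}$. So $X$ gives $u$ less than $\mathrm{val}(M,u)$. ∎

*The potential.* For $x\in T$, define
$$\Phi(x)=(d^2+1)\,|\mathcal S(x)|+\sum_{X\in\mathcal S(x)}c_X(x).$$
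The sum of the counters lies between $0$ and $d^2$, so $0\le\Phi(x)<(d+1)^3=h$. We show that every internal node $x$ has a child with larger $\Phi$. Following such children from the root to a leaf then gives a contradiction.

*Case 1: some $X\in\mathcal S(x)$ marks $x^R_{f_X(x)}$.* The sets $K_Y(x)$, for $Y\in\mathcal S(x)$, contain at most $d(d+1)$ labels in total. Let $g$ be a common in-neighbor of these labels. All coalitions in $\mathcal S(x)$ contain $x_g^L$. By (B2), none of their counters decreases, and the counter of $X$ increases. Hence $\Phi(x_g^L)>\Phi(x)$.

*Case 2: no $X\in\mathcal S(x)$ marks $x^R_{f_X(x)}$.* If $\mathcal S(x)=\emptyset$, let $g$ be any label. Otherwise the labels $f_X(x)$, of which there are at most $d$, induce an acyclic digraph. Let $g=f_Z(x)$ be a sink of this digraph, with $Z\in\mathcal S(x)$. By (B1), every coalition in $\mathcal S(x)$ contains $x_g^R$ and not $x_g^L$. Moreover, $x_g^R$ is unmarked in $Z$.

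Suppose that no coalition of $\mathcal C$ starts at $(x,g)$. Then both $x_g^L$ and $x_g^R$ are open. Lemma 10 gives two branches, which define a listed coalition outside $\mathcal C$. Its pendant player has threshold $0$, so it blocks, a contradiction.

Therefore some coalition of $\mathcal C$ starts at $(x,g)$, and $|\mathcal S(x_g^R)|>|\mathcal S(x)|$. It follows that $\Phi(x_g^R)>\Phi(x)$. ∎

Breaking ties cannot create a core stable cover, so Theorems 7 and 9 also hold for strict preferences.

### 5.4 The characterization

It remains to show that there are no further obstructions. We use the following result of Huynh et al. [13, Theorem 1].

> For every $k$ there is an $m=m(k)$ such that the nodes of any graph with no $\mathrm{Lad}_k$ minor can be colored with $m$ colors so that, in every connected subgraph without a cut node, some color appears exactly once.

**Theorem 11.** *If $G$ has neither $\mathrm{Lad}_k$ nor $\Delta_k$ as a minor, then $\mathrm{fd}(G)\le(3k)^{m(k)}$. For fixed $k$, a layering with this many layers can be found in polynomial time.*

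*Proof.* Forest depth does not increase when passing to a subgraph, and for a disjoint union it is the maximum over the parts. Also, if each component of $G-W$ has at most one neighbor in $W$, then
$$\mathrm{fd}(G)\le\mathrm{fd}(G-W)+\mathrm{fd}(G[W]). \tag{3}$$
To see this, place the layers of $G[W]$ above those of $G-W$, and note that a path with both ends in $W$ stays in $W$.

**Lemma 12.** *If $G$ has no $\Delta_k$ minor and every block of $G$ has forest depth at most $q$, then $\mathrm{fd}(G)\le k(q+1)$.*

*Proof.* We may assume that $G$ is connected. Fix a root. In each block, call the node closest to the root the *parent* of the other nodes, and call those other nodes *siblings*. Let $G_v$ be the subgraph induced by $v$ and its descendants.

We define a Strahler-type number $s(v)$ from the bottom up. It is the maximum of $0$, of $s(x)$ over the children $x$ of $v$, and of $1+\min(s(x),s(y))$ over pairs of distinct children $x,y$ of $v$ that are siblings.

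First, we show by induction that $G_v$ contains a model of $\Delta_{s(v)}$ whose root set contains $v$. This is trivial if $s(v)=0$. If $s(v)=s(x)$ for a child $x$, take the model in $G_x$ and add to its root set the block containing $v$ and $x$.

Otherwise $v$ has sibling children $x,y$ with $s(x),s(y)\ge s(v)-1$. Their block is 2-connected, so it has three disjoint, pairwise adjacent connected sets containing $v$, $x$ and $y$, respectively. Indeed, take a cycle through $v$ and $x$. If $y$ lies on it, cut it into three arcs. If not, join $y$ to the cycle by two paths that meet only at $y$ and end at nodes $a\ne b$. Then cut the cycle into two arcs that separate $v$ from $x$ and $a$ from $b$, and let the rest of the two paths be the third set. Combining the three sets with models of $\Delta_{s(v)-1}$ in $G_x$ and $G_y$ gives the required model.

It follows that $s(v)\le k-1$ for all $v$. We finish by proving, by induction on $s(v)$, that
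$$\mathrm{fd}(G_v)\le(s(v)+1)(q+1).$$

Let $F$ be the set of nodes $u$ of $G_v$ with $s(u)=s(v)$. The parent of every node in $F\setminus\{v\}$ lies in $F$, and no two siblings lie in $F$. Let $W$ consist of $F$ and all children of nodes in $F$.

Each node of $W\setminus F$ lies in only one block of $G[W]$. So a path in $G[W]$ that meets $F$ exactly in its two ends stays in one block, and its ends are parent and child. Thus $F$, taken as the top layer of $G[W]$, has a forest as its torso. The graph $G[W]-F$ is a disjoint union of subgraphs of blocks. Hence $\mathrm{fd}(G[W])\le q+1$.

Each component of $G_v-W$ lies in $G_x-x$ for some $x\in W\setminus F$, and $x$ is its only neighbor in $W$. Since $s(x)<s(v)$, induction gives $\mathrm{fd}(G_v-W)\le s(v)(q+1)$. Now apply (3). ∎

We prove by induction on $m$ that a graph with no $\Delta_k$ minor and with an $m$-coloring as above has forest depth at most $(3k)^m$. For $m=0$ the graph is empty. For $m\ge1$, each block $B$ has a node $z$ whose color is unique in $B$, and $B-z$ uses at most $m-1$ colors. Hence $\mathrm{fd}(B)\le(3k)^{m-1}+1$. Lemma 12 gives
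$$\mathrm{fd}(G)\le k\big((3k)^{m-1}+2\big)\le(3k)^m .$$

The proof of Lemma 12 builds the layering in polynomial time from layerings of the blocks. We do not need to know the coloring: we can try every choice of $z$ in every block, recurse to depth $m$, and keep the best layering found. This takes time $n^{O(m)}$. ∎

We can now collect our results.

**Theorem 13.** *For every class $\mathcal G$ of graphs, the following are equivalent.*

1. *For some $d$, every hedonic game on a graph in $\mathcal G$ has a core stable cover of overlap at most $d$.*
2. *For some $d$, every such game has a cover of overlap at most $d$ that is both core stable and IS.*
3. *For some $k$, no graph in $\mathcal G$ has $\mathrm{Lad}_k$ or $\Delta_k$ as a minor.*
4. *The graphs in $\mathcal G$ have bounded forest depth.*

*If these conditions hold, an IS cover of bounded overlap can be found in time polynomial in $n$. One that is also core stable can be found in time polynomial in the number of connected subsets.*

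*Proof.* Clearly (2) implies (1). Theorems 7 and 9, together with Lemma 2, show that (1) implies (3). Theorem 11 shows that (3) implies (4), and Theorem 5 shows that (4) implies (2). The algorithms follow from Theorems 3, 5 and 11. ∎

## 6. A Weaker Notion of Stability

In Definition 1, a player is willing to give up her worst coalition. One might suspect that this alone is why bounded treewidth fails. Call a cover *weakly stable* if no feasible coalition is strictly preferred by each of its members to *all* of her coalitions in the cover. Even this requirement cannot be met with bounded overlap at treewidth two.

**Proposition 14.** *For every $d\ge1$, some hedonic game on a graph of treewidth two has no weakly stable cover of overlap at most $d$.*

*Proof.* By Lemma 8, take a digraph $\Lambda$ with no cycle of length at most $d+1$, in which any set of at most $2d$ labels has a common in-neighbor. Every nonempty set $S$ of at most $d+1$ labels induces an acyclic digraph. So there are positive numbers $p_S(f)$, for $f\in S$, with $p_S(f)>p_S(g)$ whenever $f\to g$.

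Take a tree of height $d+1$ in which each internal node $x$ has a child $x_S$ for each such set $S$. Add a player $h_x$ adjacent to all children of $x$. Every block is a complete bipartite graph with a side of size two, so the treewidth is two.

A listed coalition starting at $x$ contains $h_x$, who gets utility $1$. It picks a label $f$ at $x$ and contains every $x_S$ with $f\in S$, who gets utility $p_S(f)$. At every internal node that it contains, it again picks a label and continues in the same way. Different choices give different coalitions, since the child $x_{\{f\}}$ reveals the label.

Let $\mathcal C$ be a weakly stable cover of overlap at most $d$. A coalition that picks a label at $y$ contains $y$ or $h_y$. So the coalitions of $\mathcal C$ pick at most $2d$ labels at $y$; let $f(y)$ be a common in-neighbor of these labels.

Every $h_x$ lies in a listed coalition of $\mathcal C$. Otherwise the coalition that starts at $x$ and always picks $f(y)$ would violate weak stability. This coalition of $h_x$ and the listed coalitions of $\mathcal C$ containing $x$ pick at most $d+1$ labels at $x$, so they all share a child of $x$. Descending from the root, we gain one coalition at each step and reach a leaf that lies in $d+1$ coalitions, a contradiction. ∎

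## 7. Conclusions and Future Work

Forests are the graphs on which the core of a hedonic game is always nonempty. We have shown that bounded forest depth plays the same role for outcomes of bounded overlap, and that ladders and trees of triangles are its only obstructions. On the resulting classes, both algorithms known for forests remain available.

Several questions remain open. A factor of $O(\log\log n)$ separates Theorems 6 and 7, and the quantitative dependence of $\mathrm{ov}(G)$ on forest depth is far from settled. Our lower bounds use deviations by groups, so individual stability alone may be attainable with bounded overlap on more graphs. We also do not know whether weakly stable covers of bounded overlap exist on trees of triangles.

## References

1. R. Aharoni and T. Fleiner. On a lemma of Scarf. *J. Combin. Theory Ser. B* 87, 2003.
2. Y. Anbalagan, H. Huang, S. Lovett, S. Norin, A. Vetta and H. Wu. Large supports are required for well-supported Nash equilibria. *APPROX/RANDOM*, 2015.
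3. S. Banerjee, H. Konishi and T. Sönmez. Core in a simple coalition formation game. *Social Choice and Welfare* 18, 2001.
4. P. Biró, G. Csáji and I. Schlotter. Stable hypergraph matching in unimodular hypergraphs. arXiv:2502.08827.
5. P. Biró and T. Fleiner. Fractional solutions for capacitated NTU-games, with applications to stable matchings. *Discrete Optimization* 22, 2016.
6. A. Bogomolnaia and M. O. Jackson. The stability of hedonic coalition structures. *Games and Economic Behavior* 38, 2002.
7. N. Bousquet, Z. Li and A. Vetta. Coalition games on interaction graphs: a horticultural perspective. *EC*, 2015.
8. G. Chalkiadakis, E. Elkind, E. Markakis, M. Polukarov and N. R. Jennings. Cooperative games with overlapping coalitions. *JAIR* 39, 2010.
9. G. Csáji. Near-feasible solutions to complex stable matching problems. arXiv:2502.02503.
10. G. Csáji. Finding integral stable matchings is PPAD-complete: unimodular hypergraphs, network $b$-matchings, and kernels in perfect graphs. arXiv:2611.28976.
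11. G. Demange. On group stability in hierarchies and networks. *J. Political Economy* 112, 2004.
12. T. Hanaka, N. Köhler and M. Lampis. Core stability in additively separable hedonic games of low treewidth. arXiv:2402.10815.
13. T. Huynh, G. Joret, P. Micek, M. T. Seweryn and P. Wollan. Excluding a ladder. *Combinatorica* 42, 2022. arXiv:2002.00496.
14. A. Igarashi and E. Elkind. Hedonic games with graph-restricted communication. *AAMAS*, 2016. arXiv:1602.05342.
15. M. Le Breton, G. Owen and S. Weber. Strongly balanced cooperative games. *Int. J. Game Theory* 20, 1992.
16. R. Meir, Y. Zick, E. Elkind and J. S. Rosenschein. Bounding the cost of stability in games over interaction networks. *AAAI*, 2013.
17. R. B. Myerson. Graphs and cooperation in games. *Mathematics of Operations Research* 2, 1977.
18. T. Nguyen and R. Vohra. Near-feasible stable matchings with couples. *American Economic Review* 108, 2018.
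19. D. Peters. Graphical hedonic games of bounded treewidth. *AAAI*, 2016.
20. H. E. Scarf. The core of an $N$ person game. *Econometrica* 35, 1967.
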